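\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divis}{div}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\newcommand{\OO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\GG}{\mathbb G}
\newcommand{\FF}{\mathbb F}
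\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cupp}{\smallsmile}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Massey products for number fields]{Massey products for number fields from two generators and two relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Ahlqvist and Carlson for 3-fold Massey products over the ring of integers of a number field. The product $\langle x,x,y\rangle$ comes from a Galois module with two generators and two relations: the first relation gives the equation to be solved, and the second gives the value of the product. The same method proves their formula for $\langle x,y,z\rangle$. We also shorten the proof of their vanishing criterion in terms of class groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this paper, we reprove the formulas of Ahlqvist--Carlson \cite{AC} which express 3-fold Massey products of unramified characters of a number field as Artin symbols. The proof reads the formulas off a presentation of a Galois module, using only the naturality of connecting homomorphisms. Class field theory is needed only to show that the auxiliary elements in the formulas exist.

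\subsection{Class field towers}
Let $p$ be an odd prime and $K$ an imaginary quadratic field whose class group has $p$-rank $d$. The $p$-class field tower of $K$ is finite for $d\leq 1$, and by Golod--Shafarevich \cite{GS} and Koch--Venkov \cite{KV} it is infinite for $d\geq 3$. For $d=2$, McLeman \cite{McLeman} showed that it is infinite when certain 3-fold Massey products vanish. Ahlqvist--Carlson evaluated their formula for $\langle x,x,y\rangle$ by computer, and so found the first infinite towers with $d=2$, as well as counterexamples to McLeman's $(3,3)$-conjecture. That formula is also the arithmetic input to the recent work of Ahlqvist--Pink \cite{AP} and Vogel \cite{Vogel}, who both take it from \cite{AC}.

\subsection{Massey products}
Formulas for cup products as norms of ideals were given by McCallum--Sharifi \cite{MS}, for fields containing the $p$th roots of unity and with ramification allowed above $p$. In the same setting, Sharifi \cite{Sharifi} treated the products $\langle x,\dots,x,y\rangle$. Lam--Liu--Sharifi--Wake--Wang \cite{LLSWW} described such products as connecting homomorphisms for the augmentation filtration of a group ring, and we start from this description. Cup products over the full ring of integers were computed in \cite{ACcup}. As in \cite{Mazur, ACcup, AC}, we represent dual classes by means of the divisor sequence.

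The proof in \cite{AC} first rewrites a Massey product in terms of cup products with twisted coefficients. These are computed from resolutions over $\ZZ[(\ZZ/p\ZZ)^2]$, using a mapping cone, a spectral sequence, and a bicyclic version of Hilbert's theorem 90. The formula for $\langle x,x,y\rangle$ is then extracted by a further calculation in a product of $p$ fields. Our proof of that formula needs none of these steps, and our proof of the general formula keeps only the first.

\subsection{Overview of main results}
Throughout, $K$ is a number field and $p$ is a prime, and we assume that $p$ is odd or that $K$ is totally imaginary. We use the following notation.
\begin{itemize}
\item $X=\Spec\OO_K$, and $\Div(K)$ is the group of fractional ideals of $K$. Groups of ideals and multiplicative groups of fields are written additively, and the inclusions coming from field extensions are suppressed.
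\item A non-zero $x\in H^1(X,\FF_p)$ cuts out an unramified extension $L_x/K$ of degree $p$. Its Galois group is $G_x=\langle\sigma_x\rangle$, where $x(\sigma_x)=1$. We put $T_x=\sigma_x-1$ and $N_x=1+\sigma_x+\dots+\sigma_x^{p-1}$.
\item $(a,J)$ denotes an element of $K^\times\oplus\Div(K)$ with $\divis(a)+pJ=0$, and also its class in $\Ext^1_X(\FF_p,\GG_m)=H^1_{\mathrm{fppf}}(X,\mu_p)$.
\item $\langle-,-\rangle$ is the Artin--Verdier pairing, and $\ker c_x^\sim$ is the group of classes $(a,J)$ orthogonal to $x\cupp H^1(X,\FF_p)$.
\end{itemize}

The main result is \cite[Theorem 4.12]{AC}, on which the applications above rest.

\begin{customthm}{\ref{thm:main}}
Let $p$ be odd, let $x\neq 0$ and $y$ in $H^1(X,\FF_p)$ satisfy $x\cupp y=0$, and let $(a,J)\in\ker c_x^\sim\cap\ker c_y^\sim$. The equations
\[
(1-\sigma_x)^2I'+\divis(t)+J=0,\qquad N_xt=a
\]
have a solution $(t,I')\in L_x^\times\oplus\Div(L_x)$, and every solution satisfies
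\[
\langle\langle x,x,y\rangle,(a,J)\rangle=
\begin{cases}
\langle y,N_xI'+J\rangle&\text{if }p=3,\\
\langle y,N_xI'\rangle&\text{if }p>3.
\end{cases}
\]
\end{customthm}

The reason is that the $G_x$-module $\FF_p[G_x]/(T_x^3)$ has a free generator $e$, an invariant generator $s$, and the two independent relations
\[
T_x^2e=s,\qquad N_xe=\begin{cases}s&\text{if }p=3,\\0&\text{if }p>3.\end{cases}
\]
Substitute $-I'$ for $e$ and $J$ for $s$. The first relation then holds up to $\divis(t)$, and the failure of the second is the ideal in the formula. The argument works equally well for the $(n+1)$-fold products $\langle x,\dots,x,y\rangle$ with $n<p$ (Proposition \ref{prop:cyclic}).

Next we treat three arbitrary classes.

\begin{customthm}{\ref{thm:general}}
Let $x,y,z\in H^1(X,\FF_p)$ be non-zero with $x\cupp y=y\cupp z=0$, and let $(a,J)\in\ker c_x^\sim\cap\ker c_y^\sim\cap\ker c_z^\sim$. Then $(a,J)$ has a lift to $L_y$. For each lift, the equations \eqref{eq:system} and \eqref{eq:value} are solvable, both for $x$ and with $z$ in place of $x$. The ideals $J^x,J^z\in\Div(K)$ given by any solutions satisfy
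\[
\langle\langle x,y,z\rangle,(a,J)\rangle=\langle z,J^x\rangle+\langle x,J^z\rangle.
\]
\end{customthm}

Lifts are defined in Subsection \ref{subsec:general}. This theorem contains \cite[Corollary 4.10]{AC}, including its list of relations (Remark \ref{rmk:dictionary}). Finally, we recover \cite[Theorem 4.22]{AC}.

\begin{customthm}{\ref{thm:criterion}}
Let $p$ be odd and $K$ imaginary quadratic, and suppose that $x,y$ is a basis of $H^1(X,\FF_p)$. Then $\Cl(L_x)$ has $p$-rank at least $4$ if and only if $\langle x,x,x\rangle=\langle x,x,y\rangle=0$.
\end{customthm}

No result of \cite{AC} is assumed. The numerical examples of \cite{AC} require machine computations in addition to Theorem \ref{thm:main}, and we do not repeat these.

\subsection*{Roadmap}
Section \ref{sec:galois} contains the cochain identities we need, and Section \ref{sec:etale} recalls the passage to \'etale cohomology; the material in both is known. The theorems are proved in Section \ref{sec:massey}, where the essential steps are Lemmas \ref{lem:key} and \ref{lem:presentation}. A reader who wants only Theorem \ref{thm:main} may skip Lemma \ref{lem:twisted} and stop after Subsection \ref{subsec:cyclic}. Section \ref{sec:towers} records the consequence for class field towers.

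\section{Massey products in Galois cohomology}\label{sec:galois}
Let $\Pi=\pi_1(X)$, and let $x,y,z\in H^1(\Pi,\FF_p)$ satisfy $x\cupp y=y\cupp z=0$. With the conventions of \cite{Dwyer, AC}, the Massey product $\langle x,y,z\rangle$ consists of the classes of the cocycles
\[
x\cupp k_{yz}+k_{xy}\cupp z,\qquad\text{where } dk_{xy}=-x\cupp y,\quad dk_{yz}=-y\cupp z.
\]
It is a coset of $x\cupp H^1(\Pi,\FF_p)+H^1(\Pi,\FF_p)\cupp z$.

Fix $x\neq0$ and write $T=T_x$. For $0\leq n\leq p$, put $V_n=\FF_p[G_x]/(T^n)=\FF_p[T]/(T^n)$. An element $\gamma\in\Pi$ acts on $V_n$ as $(1+T)^{x(\gamma)}$. For $n\geq1$, let $\eps\colon V_n\to\FF_p$ be the augmentation. For $1\leq n<p$, the exact sequence
\begin{equation}\label{eq:ses}
0\to\FF_p\xrightarrow{T^n}V_{n+1}\to V_n\to0
\end{equation}
gives a connecting homomorphism $\partial_n\colon H^1(\Pi,V_n)\to H^2(\Pi,\FF_p)$.

\begin{lemma}\label{lem:bockstein}
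We have $\partial_1y=x\cupp y$. If $p$ is odd and $x\cupp y=0$, then $y=\eps_*w$ for some $w\in H^1(\Pi,V_2)$, and $\partial_2w\in\langle x,x,y\rangle$ for every such $w$.
\end{lemma}

\begin{proof}
Lift a cocycle $w=\sum_{i<n}w_iT^i$ to $V_{n+1}$ by the same formula. Its coboundary is $T^n$ times $\sum_{i=1}^n\binom xi\cupp w_{n-i}$. For $n=1$ this is $x\cupp w_0$, which gives the first claim and the existence of $w$. For $n=2$ and $w_0=y$ it is $x\cupp w_1+\binom x2\cupp y$. Here $dw_1=-x\cupp y$ because $w$ is a cocycle, and $d\binom x2=-x\cupp x$.
\end{proof}

When several characters are present, we write $V_x$ for the module $V_2$ attached to $x$. Part (ii) of the next lemma is an observation of Ahlqvist--Carlson \cite[Proposition 2.3]{AC}.

\begin{lemma}\label{lem:twisted}
Let $x,y,z\in H^1(\Pi,\FF_p)$ be non-zero.
\begin{enumerate}
\item[(i)] For a finite $\FF_p[\Pi]$-module $W$, the connecting homomorphism $H^1(\Pi,W)\to H^2(\Pi,W)$ of $0\to W\to V_x\otimes W\to W\to0$ is $x\cupp(-)$.
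\item[(ii)] The map $T_y\colon\FF_p\to V_y$ sends each element of $\langle x,y,z\rangle$ to a class $x\cupp w_z+z\cupp w_x$, where $w_x,w_z\in H^1(\Pi,V_y)$ lift $x,z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a cocycle $w$ we have $d(1\otimes w)(\gamma,\gamma')=x(\gamma)T_x\otimes\gamma w(\gamma')$.

(ii) The cochains $w_z=z+k_{yz}T_y$ and $w_x=x+(xy-k_{xy})T_y$ are cocycles, where $xy$ is the pointwise product. Expanding gives
\[
x\cupp w_z-w_x\cupp z=(x\cupp k_{yz}+k_{xy}\cupp z)T_y,
\]
and $-w_x\cupp z=z\cupp w_x$ in cohomology.
\end{proof}

\section{Massey products in \'etale cohomology}\label{sec:etale}
By a \emph{module} we mean a finitely generated abelian group with a continuous action of $\Pi$, viewed also as a locally constant \'etale sheaf on $X$. For a finite module $V$, the Hochschild--Serre sequence \cite[III.2.20--2.21]{MilneEC} gives
\[
H^1(\Pi,V)=H^1(X,V),\qquad H^2(\Pi,V)\hookrightarrow H^2(X,V).
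\]
These maps regard group cochains as \v Cech cochains for finite Galois covers of $X$. They therefore respect connecting homomorphisms, cup products and defining systems. A 3-fold Massey product has the same indeterminacy for $\Pi$ as for $X$, so the two products coincide, and Section \ref{sec:galois} applies to $X$.

If $Y\to X$ is a torsor under a finite abelian group $G$, and the module $P$ comes from a $G$-module, then descent gives
\begin{equation}\label{eq:descent}
\Hom_X(P,\mathcal F)=\Hom_G(P,\mathcal F(Y))
\end{equation}
for every abelian sheaf $\mathcal F$. We use this for the rings of integers of $L_x$ and of $L_{xy}=L_x\otimes_KL_y$, with groups $G_x$ and $G_x\times G_y$. The algebra $L_{xy}$ need not be a field.

\section{Massey products for number fields}\label{sec:massey}

\subsection{Arithmetic duality and presentations}
We start from the divisor sequence \cite[II.3.9]{MilneEC}
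\begin{equation}\label{eq:div}
0\to\GG_m\to\cK\xrightarrow{\divis}\cD\to0.
\end{equation}
On a finite \'etale cover $\Spec\OO_L$ of $X$, the sections of $\cK$ and $\cD$ are $L^\times$ and $\Div(L)$.

Let $Q\subseteq P$ be modules. A \emph{pair} on $(P,Q)$ consists of maps $f\colon Q\to\cK$ and $g\colon P\to\cD$. By \eqref{eq:descent}, these may be given as equivariant maps to $L^\times$ and $\Div(L)$. The \emph{defect} of the pair is $\divis f+g|_Q\colon Q\to\cD$. If the defect is zero, the sheaf
\[
\{(u,m)\in\cK\oplus P:\divis(u)=g(m)\}\,\big/\,\{(-f(q),q):q\in Q\}
\]
is an extension of $P/Q$ by $\GG_m$. We denote its class by $[f,g]\in\Ext^1_X(P/Q,\GG_m)$. The construction commutes with pullback along maps $(P_1,Q_1)\to(P,Q)$. For $Q=0$ we write $[g]$. This is the pullback of \eqref{eq:div} along $g$, so it is additive in $g$.

In particular, an ideal $D\in\Div(K)$ gives $[D]\in\Ext^1_X(\ZZ,\GG_m)=\Cl(K)$. The class of $(a,J)$ is that of the pair $f(p)=a$, $g(1)=J$ on $(\ZZ,p\ZZ)$.

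For $c\in H^2(X,V)$ and $\alpha\in\Ext^1_X(V,\GG_m)$, let $\langle c,\alpha\rangle\in H^3(X,\GG_m)$ be the Yoneda product, that is, the image of $c$ under the connecting homomorphism of $\alpha$. It is bi-additive and satisfies $\langle\phi_*c,\alpha\rangle=\langle c,\phi^*\alpha\rangle$ for maps $\phi$ of modules. The sequence $0\to\ZZ\xrightarrow{p}\ZZ\to\FF_p\to0$ gives a connecting homomorphism $\beta\colon H^1(X,\FF_p)\to H^2(X,\ZZ)$. It also identifies $\Ext^2_X(\FF_p,\GG_m)$ with $\Cl(K)/p$, in such a way that the Yoneda product with $y\in H^1(X,\FF_p)$ is
\[
\langle y,D\rangle=\langle\beta y,[D]\rangle.
\]
This fixes our sign conventions. By Artin--Verdier duality \cite[(2.4)]{Mazur}, \cite[II.3.1]{MilneADT}, we have $H^3(X,\GG_m)[p]\cong\FF_p$, and the pairings
\[
H^2(X,\FF_p)\times\Ext^1_X(\FF_p,\GG_m)\to\FF_p,\qquad H^1(X,\FF_p)\times\Cl(K)/p\to\FF_p
\]
are perfect. We normalize the isomorphism so that $\langle y,D\rangle$ is the value of $y$ on the Artin symbol of $D$.

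The following lemma says that to evaluate a connecting homomorphism against a class, one extends the pair representing that class and takes the defect.

\begin{lemma}\label{lem:key}
Let $V=P/Q$, let $P'\subseteq P$ be a submodule with image $V'$ in $V$, and let $\partial\colon H^1(X,V/V')\to H^2(X,V')$ be the connecting homomorphism. Let $\eps\colon P\to\ZZ$ be a map of modules with $\eps(P')=0$ and $\eps(Q)\subseteq p\ZZ$, and write $\eps$ also for the induced map $V/V'\to\FF_p$.

Suppose that $(f,g)$ is a pair on $(P,Q)$ with defect $-(\eps/p)D$, where $D\in\Div(K)$. Then its restriction to $(P',P'\cap Q)$ defines a class $\alpha\in\Ext^1_X(V',\GG_m)$, and
\[
\langle\partial w,\alpha\rangle=\langle\eps_*w,D\rangle\qquad\text{for all }w\in H^1(X,V/V').
\]
\end{lemma}

\begin{proof}
Put $M=P'+Q$ and $g_1=g|_M+(\eps/p)D$. The pair $(f,g_1)$ on $(M,Q)$ has defect zero and agrees with $(f,g)$ on $(P',P'\cap Q)$. Hence $\alpha=[f,g_1]$, and the pullback of $\alpha$ to $M$ is $[g_1]$.

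Let $c\in H^2(X,M)$ be the boundary of $w$ for the sequence $0\to M\to P\to V/V'\to0$. Then $c$ maps to zero in $H^2(X,P)$. By naturality, it maps to $\partial w$ under $M\to V'$, and to $\beta\eps_*w$ under $\eps/p\colon M\to\ZZ$. Therefore
\[
\langle\partial w,\alpha\rangle=\langle c,[g|_M]\rangle+\langle c,[(\eps/p)D]\rangle=0+\langle\beta\eps_*w,[D]\rangle.\qedhere
\]
\end{proof}

\subsection{Norms in unramified cyclic extensions}
The following classical facts are used only to solve equations.

\begin{lemma}\label{lem:norms}
Let $x\neq0$.
\begin{enumerate}
\item[(i)] If $b\in K^\times$ and $\divis(b)\in N_x\Div(L_x)$, then $b\in N_xL_x^\times$.
\item[(ii)] On $L_x^\times$ and on $\Div(L_x)$ we have $\ker N_x=\im T_x$. The kernels of $T_x$ are $K^\times$ and $\Div(K)$.
\item[(iii)] If $I\in\Div(L_x)$ and $N_xI$ is trivial in $\Cl(K)/p$, then $I=E+\divis(u)+T_xI'$ with $E\in\Div(K)$, $u\in L_x^\times$ and $I'\in\Div(L_x)$.
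\end{enumerate}
\end{lemma}

\begin{proof}
The infinite places split in $L_x$, and units are local norms at the finite places. So (i) follows from Hasse's theorem that, in a cyclic extension, an element which is everywhere a local norm is a norm. Part (ii) is Hilbert's theorem 90, together with the fact that $\Div(L_x)$ is a permutation module whose orbit sums are the primes of $K$. For (iii), write $N_xI=pE+\divis(b)$. Then $\divis(b)=N_x(I-E)$, so $b=N_xu$ by (i). Now apply (ii) to $I-E-\divis(u)$.
\end{proof}

Parts (i) and (ii) also hold for $L_{xy}/L_y$. Indeed, this is either an unramified cyclic field extension or a split algebra, and in the split case they are immediate.

\subsection{Computation of $\langle x,x,y\rangle$}\label{subsec:cyclic}
Fix $x\neq0$ and $1\leq n<p$. Write $R=\ZZ[G_x]$, $T=T_x$ and $N=N_x$. Let $\eta=1$ if $n=p-1$, and $\eta=0$ otherwise. Define
\begin{equation}\label{eq:presentation}
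P=Re\oplus\ZZ s,\qquad r_1=s-T^ne,\qquad r_2=\eta s-Ne,\qquad Q=Rr_1+\ZZ r_2,
\end{equation}
where $G_x$ fixes $s$, and hence $r_2$. Let $\eps\colon P\to\ZZ$ be given by $\eps(e)=1$ and $\eps(s)=0$. Note that
\[
\eps(r_1)=0,\qquad\eps(r_2)=-p,\qquad Nr_1=ps.
\]

\begin{lemma}\label{lem:presentation}
The map $e\mapsto1$, $s\mapsto T^n$ identifies $P/Q$ with $V_{n+1}$. The map $R\oplus\ZZ\to Q$ given by $r_1,r_2$ is an isomorphism.
\end{lemma}

\begin{proof}
Eliminating $s$ gives $P/Rr_1=R/(T^{n+1})$. In this ring the expansion $N=\sum_{i=1}^p\binom piT^{i-1}$ shows that $N-\eta T^n=pu$, where $u\equiv1\pmod T$ is a unit. Thus $P/Q=R/(p,T^{n+1})=V_{n+1}$. In particular, $Q$ has finite index in $P$, and so has rank $p+1$. The surjection $R\oplus\ZZ\to Q$ is therefore injective.
\end{proof}

\begin{proposition}\label{prop:cyclic}
Suppose that $(t,I)\in L_x^\times\oplus\Div(L_x)$ satisfies
\begin{equation}\label{eq:cyclic}
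T^nI+\divis(t)+J=0,\qquad Nt=a.
\end{equation}
Then $\langle\partial_nw,(a,J)\rangle=\langle\eps_*w,NI+\eta J\rangle$ for all $w\in H^1(X,V_n)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:presentation}, we may define a pair on $(P,Q)$ by
\[
g(e)=-I,\qquad g(s)=J,\qquad f(r_1)=t,\qquad f(r_2)=0.
\]
Its defect is $0$ on $r_1$ and $D:=NI+\eta J$ on $r_2$, so it equals $-(\eps/p)D$. Since $f(ps)=Nt=a$, its restriction to $(\ZZ s,p\ZZ s)$ is $(a,J)$. Apply Lemma \ref{lem:key} with $P'=\ZZ s$.
\end{proof}

\begin{corollary}\label{cor:cup}
For $n=1$ and any $(a,J)$, the equations \eqref{eq:cyclic} have a solution. If $(a,J)\in\ker c_x^\sim$, then $NI+\eta J$ is trivial in $\Cl(K)/p$.
\end{corollary}

\begin{proof}
Since $\divis(a)=N(-J)$, Lemma \ref{lem:norms}(i) provides $t$. Then $\divis(t)+J$ has norm zero, and Lemma \ref{lem:norms}(ii) provides $I$. By Proposition \ref{prop:cyclic}, $\langle v,NI+\eta J\rangle=\langle x\cupp v,(a,J)\rangle$ for all $v\in H^1(X,\FF_p)$. The last claim follows because the pairing is perfect.
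\end{proof}

\begin{theorem}\label{thm:main}
Let $p$ be odd, let $x\neq 0$ and $y$ in $H^1(X,\FF_p)$ satisfy $x\cupp y=0$, and let $(a,J)\in\ker c_x^\sim\cap\ker c_y^\sim$. The equations
\[
(1-\sigma_x)^2I'+\divis(t)+J=0,\qquad N_xt=a
\]
have a solution $(t,I')\in L_x^\times\oplus\Div(L_x)$, and every solution satisfies
\[
\langle\langle x,x,y\rangle,(a,J)\rangle=
\begin{cases}
\langle y,N_xI'+J\rangle&\text{if }p=3,\\
\langle y,N_xI'\rangle&\text{if }p>3.
\end{cases}
\]
\end{theorem}

\begin{proof}
The class $(a,J)$ annihilates the indeterminacy, so we may evaluate it on the element $\partial_2w$ of Lemma \ref{lem:bockstein}. The formula is then Proposition \ref{prop:cyclic} with $n=2$.

To find a solution, take a solution $(t_0,I)$ of \eqref{eq:cyclic} for $n=1$. As $p$ is odd, Corollary \ref{cor:cup} says that $NI$ is trivial in $\Cl(K)/p$. By Lemma \ref{lem:norms}(iii) we have $I=E+\divis(u)+TI'$, and then $(t_0+Tu,I')$ is a solution.
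\end{proof}

\subsection{Computation of $\langle x,y,z\rangle$}\label{subsec:general}
In view of Lemma \ref{lem:twisted}, we need a cup product formula with twisted coefficients. Let $x,y\neq0$. For the moment, let $pP\subseteq Q\subseteq P$ be arbitrary finitely generated $G_y$-modules, with an equivariant map $\eps\colon P\to\ZZ$ such that $\eps(Q)\subseteq p\ZZ$. Let $f\colon Q\to L_y^\times$ and $g\colon P\to\Div(L_y)$ form a pair with defect zero. We look for $G_y$-equivariant maps
\[
A\colon P\to L_{xy}^\times,\qquad B\colon Q\to L_{xy}^\times,\qquad C\colon P\to\Div(L_{xy})
\]
and an ideal $J^x\in\Div(K)$ such that
\begin{gather}
N_xA=f\circ p,\qquad T_xB=A|_Q-f,\qquad T_xC+\divis A+g=0,\label{eq:system}\\
\divis B+C|_Q=(\eps/p)J^x.\label{eq:value}
\end{gather}
Here $f\circ p$ is the map $m\mapsto f(pm)$ on $P$.

\begin{lemma}\label{lem:cup}
If \eqref{eq:system} and \eqref{eq:value} hold, then $\langle x\cupp w,[f,g]\rangle=\langle\eps_*w,J^x\rangle$ for all $w\in H^1(X,P/Q)$.
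\end{lemma}

\begin{proof}
Put $W=P/Q$ and $R=\ZZ[G_x]$. Extend $A,B,C$ linearly over $R$, and let $u\mapsto\bar u$ be the augmentation $R\otimes P\to P$. Consider the surjection
\[
\tilde P=P\oplus(R\otimes P)\to V_x\otimes W,\qquad(m,u)\mapsto T_x\otimes m+u.
\]
Its kernel $\tilde Q$ consists of the elements $(\bar u,v-T_xu)$ with $u\in R\otimes P$ and $v\in R\otimes Q$. Indeed, the quotient by those with $v=0$ is $R/(T_x^2)\otimes P$, and dividing further by $R\otimes Q$ gives $V_x\otimes W$. Set
\[
\tilde f(\bar u,v-T_xu)=A(u)-B(v),\qquad\tilde g(m,u)=g(m)-C(u),\qquad\tilde\eps(m,u)=\eps(\bar u).
\]

To check that $\tilde f$ is well defined, suppose that $v=T_xu$. Then the image of $u$ in $R\otimes W$ is $G_x$-invariant, so $u=N_x\otimes m+u'$ with $m\in P$ and $u'\in R\otimes Q$. The first two equations of \eqref{eq:system} give
\[
A(u)-B(v)=N_xA(m)+A(u')-T_xB(u')=f(pm+\overline{u'})=f(\bar u).
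\]
This shows both that $\tilde f$ is well defined and that it restricts to $f$ on $P\cap\tilde Q=Q$.

By the third equation of \eqref{eq:system}, the defect of $(\tilde f,\tilde g)$ at $(\bar u,v-T_xu)$ is $-\divis B(v)-C(v)$. By \eqref{eq:value}, the defect is therefore $-(\tilde\eps/p)J^x$. Now apply Lemma \ref{lem:key} to the first summand $P\subseteq\tilde P$, and use Lemma \ref{lem:twisted}(i).
\end{proof}

From now on, $(P,Q,\eps)$ is the presentation \eqref{eq:presentation} for the character $y$ and $n=1$. Thus $r_1=s-T_ye$, $r_2=\eta s-N_ye$ and $P/Q=V_y$. A \emph{lift} of $(a,J)$ to $L_y$ is a pair $(f,g)$ on $(P,Q)$ with defect zero such that $f(ps)=a$ and $g(s)=J$.

\begin{theorem}\label{thm:general}
Let $x,y,z\in H^1(X,\FF_p)$ be non-zero with $x\cupp y=y\cupp z=0$, and let $(a,J)\in\ker c_x^\sim\cap\ker c_y^\sim\cap\ker c_z^\sim$. Then $(a,J)$ has a lift to $L_y$. For each lift, the equations \eqref{eq:system} and \eqref{eq:value} are solvable, both for $x$ and with $z$ in place of $x$. The ideals $J^x,J^z\in\Div(K)$ given by any solutions satisfy
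\[
\langle\langle x,y,z\rangle,(a,J)\rangle=\langle z,J^x\rangle+\langle x,J^z\rangle.
\]
\end{theorem}

\begin{proof}
The pullback of $[f,g]$ along $T_y\colon\FF_p\to V_y$ is $(a,J)$. By Lemma \ref{lem:twisted}(ii), the left-hand side is therefore $\langle x\cupp w_z+z\cupp w_x,[f,g]\rangle$, and Lemma \ref{lem:cup} gives the formula. It remains to prove existence.

Take $(t,I)$ from Corollary \ref{cor:cup} applied to $y$, and write $N_yI+\eta J=pE+\divis(b)$. Then $g(e)=E-I$, $g(s)=J$, $f(r_1)=t$, $f(r_2)=-b$ is a lift.

Now let $(f,g)$ be any lift. Both $P$ and $Q$ are isomorphic to $\ZZ[G_y]\oplus\ZZ$. So a $G_y$-map from either of them to $L_{xy}^\times$ is an element of $L_{xy}^\times\oplus L_x^\times$, and likewise for ideals. We may thus apply Lemma \ref{lem:norms}, for $L_{xy}/L_y$ and $L_x/K$, to such maps. Since $\divis(f\circ p)=N_x(-g)$, part (i) provides $A$. Then $N_x$ kills $A|_Q-f$ and $\divis A+g$, so part (ii) provides $B$ and $C$. This solves \eqref{eq:system}.

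The map $h=\divis B+C|_Q$ satisfies $T_xh=-\divis f-g|_Q=0$. Hence it takes values in $\Div(L_y)$, and $h(ps)$ and $h(r_2)$ lie in $\Div(K)$. Apply Lemma \ref{lem:cup} to the restrictions of all our maps to $(\ZZ s,p\ZZ s)$, with $s\mapsto1$ in place of $\eps$. This gives
\[
\langle v,h(ps)\rangle=\langle x\cupp v,(a,J)\rangle=0\qquad\text{for all }v\in H^1(X,\FF_p).
\]
As $h(ps)=N_yh(r_1)$, Lemma \ref{lem:norms}(iii) for $L_y/K$ yields $h(r_1)=E'+\divis(u)+T_yI'$. Subtract $u$ from $B(r_1)$, subtract $E'$ from $C(s)$, and add $I'$ to $C(e)$. These changes are killed by $T_x$, so \eqref{eq:system} still holds, and now $h(r_1)=0$. Thus \eqref{eq:value} holds with $J^x=-h(r_2)$. The same argument applies to $z$.
\end{proof}

\begin{remark}\label{rmk:dictionary}
We compare with \cite[Corollary 4.10]{AC}. The hypothesis there, namely $y\cupp H^1\subseteq x\cupp H^1+H^1\cupp z$, gives $\ker c_x^\sim\cap\ker c_z^\sim\subseteq\ker c_y^\sim$, so Theorem \ref{thm:general} applies. The quadruple $(b,a,J,I)$ of \cite[Theorem 4.9]{AC} is our $(f(pe),f(r_1),g(s),g(e))$. Let $\Gamma_x=-\sum_{i=1}^{p-1}i\sigma_x^i$, so that $T_x\Gamma_x=N_x-p$, and define $\Gamma_y$ likewise. Put
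\begin{gather*}
b_1=-A(e),\quad a_2=A(s),\quad a_1=B(r_1),\quad I_1=C(e),\quad I_2=-C(s),\\
\alpha'=B(pe)-\Gamma_xb_1\in L_y^\times,\qquad a_3=B(pe)-\Gamma_ya_1\in L_x^\times.
\end{gather*}
Relations (1)--(4) of that theorem are the first equation of \eqref{eq:system} at $e$, the second at $r_1$, and the third at $e$ and at $s$. Equation \eqref{eq:value} at $r_1$ says that the ideal called $J_2$ there is zero, so relation (5) holds with $a_4$, $J_D$ and $J_3$ trivial. Finally, \eqref{eq:value} at $pe$ reads
\[
J^x=\divis(\alpha')+\Gamma_x(I+T_xI_1)+pI_1=N_xI_1-\tfrac{p(p-1)}2I+\divis(\alpha'),
\]
which is the ideal $J_K$ of \cite{AC}.
\end{remark}

\subsection{A criterion for the vanishing of Massey products}
The proof below keeps the filtration and the parity argument of \cite{AC}, the former of which goes back to \cite{LLSWW}. It is shorter because a single exact sequence replaces the induction for the lower bound.

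\begin{theorem}\label{thm:criterion}
Let $p$ be odd and $K$ imaginary quadratic, and suppose that $x,y$ is a basis of $H^1(X,\FF_p)$. Then $\Cl(L_x)$ has $p$-rank at least $4$ if and only if $\langle x,x,x\rangle=\langle x,x,y\rangle=0$.
\end{theorem}

\begin{proof}
Since $\Cl(K)\neq0$, the units of $K$ are $\pm1$, and so $\Ext^1_X(\FF_p,\GG_m)=\Cl(K)[p]$. Complex conjugation $\tau$ acts as $-1$ on $\Cl(K)$, and hence, by duality, on $H^1(X,\FF_p)$ and $H^2(X,\FF_p)$. In particular, $\Gal(L_x/\QQ)$ is dihedral. It acts on $V_n$, with $\tau$ acting by $\sigma_x\mapsto\sigma_x^{-1}$. Then $\tau$ acts as $(-1)^n$ on the first term of \eqref{eq:ses}, so $\partial_n(\tau w)=(-1)^{n+1}\partial_nw$.

Put $\partial_0=0$. Multiplication by $T=T_x$ maps \eqref{eq:ses} for $n-1$ to \eqref{eq:ses} for $n$, so $\partial_n\circ T=\partial_{n-1}$ and $\im\partial_{n-1}\subseteq\im\partial_n$. For odd $n$ these images are equal. Indeed, $\eps_*(w+\tau w)=0$, so $w+\tau w=Tw'$ with $w'\in H^1(X,V_{n-1})$, and $2\partial_nw=\partial_{n-1}w'$. In particular, $\partial_1=0$. As this holds for every $x\neq0$, all cup products vanish. By Lemma \ref{lem:bockstein}, $\im\partial_2$ is spanned by $\langle x,x,x\rangle$ and $\langle x,x,y\rangle$.

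Let $d_n=\dim H^1(X,V_n)$. By Shapiro's lemma, $d_p$ is the $p$-rank of $\Cl(L_x)$. Since $\dim H^0(X,V_n)=1$ for $n\geq1$, the long exact sequence of \eqref{eq:ses} gives
\[
d_1=2,\qquad d_{n+1}=d_n+1-\rk\partial_n.
\]
Thus $d_2=3$. If $\partial_2\neq0$, then $\partial_n\neq0$ for $2\leq n<p$, and $d_p\leq3$. If $\partial_2=0$, then $d_3=4$, which settles the case $p=3$. For $p>3$ we then also have $\partial_3=0$, so $d_4=5$. The sequence $0\to V_4\to V_p\to V_{p-4}\to0$ now gives $d_p\geq d_4-1=4$.
\end{proof}

\section{Class field towers}\label{sec:towers}
Keep the hypotheses of Theorem \ref{thm:criterion}. We recall how the results above are applied in \cite{AC}. The group-theoretic input is the following.

\begin{theorem}[{\cite[Theorem 3.1]{McLeman}}]\label{thm:mcleman}
If $\langle x,x,x\rangle$, $\langle x,x,y\rangle$, $\langle y,y,x\rangle$ and $\langle y,y,y\rangle$ all vanish, then the $p$-class field tower of $K$ is infinite.
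\end{theorem}

Since all cup products vanish, Theorem \ref{thm:main} applies to every $(a,J)$. Following \cite{Vogel}, let $D_x(J)\in\Cl(K)/p$ be the class of $N_xI'+J$ if $p=3$, and of $N_xI'$ if $p>3$. Then $\langle\langle x,x,v\rangle,(a,J)\rangle=\langle v,D_x(J)\rangle$ for all $v\in H^1(X,\FF_p)$. Hence $D_x$ is a well-defined linear map $\Cl(K)[p]\to\Cl(K)/p$.

\begin{corollary}
We have $D_x=D_y=0$ if and only if $\Cl(L_x)$ and $\Cl(L_y)$ both have $p$-rank at least $4$. In that case the $p$-class field tower of $K$ is infinite.
\end{corollary}

\begin{proof}
By duality, $D_x=0$ if and only if $\langle x,x,x\rangle=\langle x,x,y\rangle=0$, and likewise for $y$. Apply Theorems \ref{thm:criterion} and \ref{thm:mcleman}.
\end{proof}

The eight infinite towers of \cite[Theorem 5.8]{AC}, among them the $3$-tower for discriminant $-3826859$ and the $5$-tower for discriminant $-2724783$, were found by a machine evaluation of the formula in Theorem \ref{thm:main}. The counterexamples to the $(3,3)$-conjecture in \cite[Theorem 5.7]{AC} use the same formula, together with finiteness computations of Mayer. Since Theorem \ref{thm:main} is exactly the formula evaluated there, those computations apply unchanged.

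\end{document}
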